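\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Sharp Bound on Observable Entropy with Entropy Production and Spatial Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a flat or closed FRW universe expanding toward de Sitter space, the entropy of $g$ particle species that ever enters the past of an observer obeys $S<Cg^{1/4}S_\Lambda^{3/4}$, with the best possible constant $C\simeq2.32$. Entropy may be produced at any time and at any rate, provided the other components have nonnegative density and $p\geq-2\rho/3$. The threshold $-2/3$ is exact. For softer sources and for open universes we obtain bounds that are optimal up to numerical factors.
\end{abstract}

\maketitle

The expansion of the universe is accelerating \cite{SN}. If the cause is a cosmological constant, the Hubble rate tends to a constant $H_\Lambda$ and every observer has an event horizon, whose entropy tends to $S_\Lambda=\pi/GH_\Lambda^2$ \cite{GH}. It has been argued that $S_\Lambda$ limits all the entropy the observer can access \cite{Bousso}. One may ask how much of this allowance matter and radiation can use.

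Fischler, Loewy and Paban \cite{FLP} argued that radiation can use only about $S_\Lambda^{3/4}$; see Ref. \cite{Gibbons} for an earlier bound in closed universes. Piao \cite{Piao} obtained this scale for the visible part of the reheating surface and found that the reheating energy drops out. That estimate omits numerical factors, and it assumes flat space and no later entropy production. Entropy production is the central quantity of the causal entropic principle \cite{BHKP}. Bousso and Harnik \cite{BH} optimized a single burst of it, and again found $S_\Lambda^{3/4}$ in order of magnitude. However, Bousso, Freivogel and Leichenauer \cite{BFL} showed that this scale is not universal, since an open universe with radiation can reach $S\sim S_\Lambda$. These works evaluate particular families of histories. In this report we bound all FRW histories that satisfy two local conditions. For flat and closed universes the result is
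\be
S<K^3\left(\frac{64\,g}{3645}\right)^{1/4}S_\Lambda^{3/4},\quad
K=\frac{\Gamma(1/4)^2}{4\sqrt\pi},
\label{main}
\ee
with an optimal constant. We also determine how the bound changes when the source of the radiation is softer than domain walls, or when space is open. The exact radiation solutions used below are well known \cite{DDL,BT}. What is new, to our knowledge, is the proof that no other history does better than the flat one. As in Ref. \cite{FMW}, we control the entropy flux by the stress tensor and integrate along a null surface.

We measure lengths in units of $1/H_\Lambda$, and densities and pressures in units of $\rho_\Lambda=3H_\Lambda^2/8\pi G$. Then
\be
H^2=1+\rho-\frac{k}{a^2},\qquad \dot\rho=-3H(\rho+p),
\label{frw}
\ee
where $k=0,\pm1$, and $\rho$ and $p$ include everything except the cosmological constant. We follow the universe from a time $t_e$, such as the end of inflation. We assume that $H>0$ from then on and that $a\to\infty$; for $k\leq0$ this follows from $H(t_e)>0$ and $\rho\geq 0$. The functions $\rho$, $p$ and the entropy density $s$ are piecewise smooth, with $\rho$ continuous, so sudden decays are allowed. Let $g$ count the bosonic states plus $7/8$ of the fermionic states of the species that carry $s$. We define $r$ as the density of black body radiation with the same entropy, so that in ordinary units
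\be
s=\frac43\left(\frac{\pi^2g}{30}\right)^{1/4}(\rho_\Lambda r)^{3/4}.
\ee
The two conditions are
\begin{gather}
\sigma\equiv a^3r^{3/4}\ \text{ does not decrease},\label{A}\\
\rho-r\geq0,\qquad p-\frac r3\geq w\,(\rho-r),\label{B}
\end{gather}
for some constant $w>-1$. The first is the second law. The second holds for radiation of any spectrum, together with any components that have $\rho_i\geq0$ and $p_i\geq w\rho_i$, where $w\leq1/3$. Energy may be exchanged among all of them, and there is no upper limit on the pressure. Raising $w$ only strengthens (\ref{B}), so we may assume $w\leq-2/3$ and put
\be
n=3(1+w),\qquad 0<n\leq1 .
\ee
The case $n=1$ already covers dust, stiff fluids, strings and domain walls.

The case $n=1$ also covers the total entropy of a kinetic gas with arbitrary masses and distributions. A particle of momentum $P$ and energy $E$ contributes $E$ to $\rho$ and $P^2/3E$ to $p$. Let $e$ be the sum of the $P$'s per unit volume. At fixed $e$ the entropy is largest for the massless thermal distribution, so $r\leq e\leq\rho$. Since $2E+P^2/E\geq3P$, we have $2\rho+3p\geq3r$, which is (\ref{B}) with $w=-2/3$.

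The event horizon has comoving radius and area radius
\be
\chi=\int_t^\infty\frac{dt'}{a},\qquad R=a\,\Sigma(\chi),
\ee
where $\Sigma=\sin\chi,\ \chi,\ \sinh\chi$ for $k=1,0,-1$. For $k=1$ it exists only while $\chi<\pi$, and integrals along it are restricted to those times. The entropy that crosses it after $t_e$ is $\int4\pi R^2s\,dt$, that is,
\be
\frac{S}{S_0}=3\int R^2r^{3/4}dt,\quad
S_0=\left(\frac{64\,g}{3645}\right)^{1/4}S_\Lambda^{3/4}.
\label{S}
\ee
Here $S_0$ is the entropy of a Euclidean ball of radius $1/H_\Lambda$ with $r=1$. We shall see that $r\to0$ and $R\to1$ at late times. An integration by parts therefore gives
\be
\frac S{S_0}=\sigma_eV(\chi_e)+\int V(\chi)\,d\sigma,\quad V=3\int_0^\chi\Sigma^2d\chi',
\label{parts}
\ee
with $V=V(\pi)$ if $k=1$ and $\chi>\pi$. The first term is the quantity estimated in Ref. \cite{Piao}. The second is all the entropy produced later in the past of the observer. By (\ref{A}), $S$ also bounds the entropy inside the horizon at any time, and the entropy on any past light cone of the observer.

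We will prove
\begin{align}
S&<M K^3S_0, && k=0,1,\label{T1}\\
S&\leq MS_0\min\left\{12\sqrt{1+q},\ 3\rho_e^{1/4}\right\}, && k=-1,\label{T2}
\end{align}
where $q=|k|/(a_e^2\sqrt{r_e})$ measures the curvature at $t_e$, and
\be
M=\frac1{n^{1/4}}\left(\frac{3}{4-n}\right)^{3/4}.
\label{M}
\ee
For $w=-2/3$ we have $M=1$, and (\ref{T1}) is (\ref{main}).

We first remove the dependence on the details of the matter. Equations (\ref{frw}) and (\ref{B}) give
\be
\frac{d(a^n\rho)}{da}\leq-(4-n)\,a^{n-1}r .
\ee
Thus $\rho$ falls at least as fast as $a^{-n}$, so $r\to0$, $H\to1$ and $R\to1$. Integrating to $a=\infty$ and using $\rho\geq0$, we obtain
\be
\rho\geq\rho_*\equiv\frac{4-n}{a^n}\int_a^\infty a'^{\,n-1}r(a')\,da' .
\label{rhostar}
\ee
One may think of $\rho_*$ as the least density that can pay for all the radiation still to come. It is positive unless $S=0$, a case we discard. By (\ref{A}) we have $r(a')\geq r(a)(a/a')^4$ for $a'\geq a$, and hence $f\equiv r/\rho_*\leq1$. Now put $b=\rho_*^{-1/4}$. Differentiation of (\ref{rhostar}) gives
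\be
\dot b=\nu Hb,\qquad \nu=\frac{n+(4-n)f}{4}\in(0,1].
\label{nu}
\ee
We introduce a rescaled radius and a new time,
\be
z=\frac Rb,\qquad d\tau=\frac{\nu\,dt}{b},
\ee
in terms of which $R^2r^{3/4}dt=(f^{3/4}/\nu)\,z^2d\tau$. The ratio $f^{3/4}/\nu$ is largest at $f=3n/(4-n)$, where it equals $M$. Therefore
\be
S\leq3MS_0\int z^2d\tau .
\label{red}
\ee

Next we need the motion of the horizon. With $c=d\Sigma/d\chi$ and $y=1-c^2=kR^2/a^2$, we have
\be
\dot R=HR-c,\qquad \dot c=y/R .
\ee
The horizon never shrinks. This is the area theorem of Ref. \cite{Davies}, and its proof is short. From (\ref{frw}) and (\ref{B}),
\be
\frac{d}{dt}\frac{\dot R}{a}=\Big(\dot H-\frac k{a^2}\Big)\Sigma=-\frac32(\rho+p)\,\Sigma\leq0 .
\ee
Since $\dot R/a=H\Sigma-c/a$ tends to zero, it follows that
\be
HR\geq c,\qquad R\leq1 .
\label{area}
\ee
Define
\be
\epsilon=\int_0^b\frac{db'}{\sqrt{1+b'^4}},\quad m=\frac{b}{\sqrt{1+b^4}},\quad h=\frac{H}{\sqrt{1+\rho_*}} .
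\ee
At late times $\epsilon\to\frac14B(\frac14,\frac14)=K$, $z\to0$ and $c\to1$. From (\ref{nu}) we find $b\dot z=(1-\nu)\dot R-\nu c\geq-\nu c$. Thus
\be
\frac{dz}{d\tau}\geq-c,\qquad \frac{d\epsilon}{d\tau}=h,\qquad \frac{dc}{d\tau}=\frac{y}{\nu z}.
\label{dyn}
\ee
In addition,
\be
m\leq\epsilon,\qquad mc\leq zh,\qquad 1-h^2\leq\frac{y\,m^2}{z^2}.
\label{con}
\ee
The first inequality holds because the integrand of $\epsilon$ decreases. The second is (\ref{area}), since $zh=mHR$. The third is the Friedmann equation with $\rho\geq\rho_*$, since $m^2/z^2=1/[R^2(1+\rho_*)]$.

We now take $k=0$ or $1$, so that $|c|\leq1$, $y\geq0$ and $dc/d\tau\geq y/z$. The difficulty with positive curvature is that it slows the expansion, so entropy has longer to cross the horizon. It also makes the horizon smaller, and the two effects must be compared. This is done by the function
\be
W=\epsilon\Big(z+\frac{c\,\epsilon}{2}\Big)_+^2+\epsilon^3\Big(\frac13-\frac{c^2}{4}\Big),
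\label{W}
\ee
where $x_+=\max(x,0)$. It is positive and continuously differentiable. We claim that
\be
dW/d\tau\geq z^2 .
\label{claim}
\ee
The formulas below show that the partial derivatives $W_z$ and $W_c$ are nonnegative. Hence (\ref{dyn}) gives
\be
\frac{dW}{d\tau}\geq-c\,W_z+h\,W_\epsilon+\frac yz\,W_c .
\label{chain}
\ee

Suppose first that $2z+c\epsilon\geq0$. Then $W=z^2\epsilon+cz\epsilon^2+\epsilon^3/3$, and
\begin{gather}
W_z=\epsilon(2z+c\epsilon),\qquad W_c=z\epsilon^2,\nonumber\\
W_\epsilon=(z+c\epsilon)^2+y\epsilon^2 .
\end{gather}
Substituting in (\ref{chain}) and using the last inequality of (\ref{con}), we get
\begin{align}
\frac{dW}{d\tau}-z^2&\geq(1+h)\,y\epsilon^2-(1-h)(z+c\epsilon)^2\nonumber\\
&\geq y\,\frac{(1+h)^2z^2\epsilon^2-m^2(z+c\epsilon)^2}{(1+h)z^2}.
\label{case1}
\end{align}
If $c\geq0$, the first two inequalities of (\ref{con}) give $m(z+c\epsilon)\leq(1+h)z\epsilon$. If $c<0$, then $|z+c\epsilon|\leq z$, so $m|z+c\epsilon|\leq z\epsilon$. In both cases (\ref{case1}) is nonnegative.

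Suppose instead that $2z+c\epsilon<0$, so that $c<0$ and $z<\epsilon/2$. Then
\begin{gather}
W_z=0,\qquad W_c=-c\epsilon^3/2\geq z\epsilon^2,\nonumber\\
W_\epsilon=\epsilon^2(1-3c^2/4)\geq z^2 ,
\end{gather}
and (\ref{chain}) gives $dW/d\tau\geq hz^2+y\epsilon^2$. If $h\geq1$, this is at least $z^2$. If $h<1$, then (\ref{con}) gives $y\epsilon^2\geq(1-h^2)z^2\geq(1-h)z^2$, with the same conclusion.

This proves (\ref{claim}). As $W$ starts positive and tends to $K^3/3$, we have $\int z^2d\tau<K^3/3$. Together with (\ref{red}), this proves (\ref{T1}).

We turn to $k=-1$ or $0$. Put $\lambda=|k|b^2/a^2$. It does not increase, because $\nu\leq1$, and it starts at or below $q$, because $\rho_*\geq r$. We have $c^2=1+\lambda z^2$, and (\ref{con}) reads $h^2\geq1+\lambda m^2$. In particular $d\tau\leq d\epsilon$. The initial value of $b$ is at least $b_e\equiv\rho_e^{-1/4}$, and $z\leq1/b$ by (\ref{area}). So (\ref{red}) gives
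\be
S\leq3MS_0\int_{b_e}^\infty\frac{db}{b^2}=3MS_0\,\rho_e^{1/4},
\ee
which is the second bound in (\ref{T2}).

For the first bound we may assume $q<\infty$. The ratio $(1+\lambda z^2)/(1+\lambda m^2)$ is monotonic in $\lambda$, so (\ref{dyn}) implies
\be
-\frac{dz}{d\epsilon}\leq\frac ch\leq\max\left\{1,\sqrt{\frac{1+qz^2}{1+qm^2}}\right\}.
\label{ode}
\ee
Compare this with the universe that contains only adiabatic radiation and has the same $q$. There $\nu=1$, $\lambda=q$, $h^2=1+qm^2$, and $z$ equals
\be
Z(b)=\frac1{\sqrt q}\sinh\int_b^\infty\frac{\sqrt q\,db'}{\sqrt{1+qb'^2+b'^4}},
\ee
with the limit understood if $q=0$. For this universe $mc\leq zh$ says that $Z\geq m$, so $Z$ satisfies (\ref{ode}) with equality. The right side of (\ref{ode}) is Lipschitz in $z$, and both $z$ and $Z$ vanish at $\epsilon=K$. Gronwall's inequality then gives $z\leq Z$, whence
\be
S\leq3MS_0\int_{b_e}^\infty\frac{Z^2\,db}{\sqrt{1+b^4}} .
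\label{T3}
\ee
The integral in $Z(0)$ is symmetric under $b'\to1/b'$. It is therefore twice the integral over $(0,1)$, and so at most $2\,{\rm arcsinh}\sqrt q$. This gives $Z(0)\leq2\sqrt{1+q}$. Since $Z\leq\min\{Z(0),1/b\}$, the integral in (\ref{T3}) is at most $2Z(0)$, which completes the proof of (\ref{T2}). For small curvature (\ref{T3}) is the better bound. Indeed $Z\leq q^{-1/2}\sinh[\sqrt q\,(K-\epsilon)]$, so it gives $S\leq MK^3S_0\,[1+O(q)]$.

We now examine several cases, which show how far these bounds can be improved. In a flat universe $Z=K-\epsilon$, and for $w=-2/3$ Eq. (\ref{T3}) becomes
\be
S\leq S_0\left(\int_{b_e}^\infty\frac{db}{\sqrt{1+b^4}}\right)^3 .
\label{flat}
\ee
Pure radiation, with $\rho=r=a^{-4}$, has $\sigma=1$, and its $\chi_e$ is the integral in (\ref{flat}). By (\ref{parts}) it attains equality. Thus at every initial density, immediate and complete reheating is optimal. Nothing is gained by storing the energy and releasing it later. As $\rho_e\to\infty$ the right side of (\ref{flat}) tends to $K^3S_0$, so the constant in (\ref{main}) cannot be lowered.

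Storing energy does pay for every $w<-2/3$. Take $k=0$ and $n<1$. For $a<a_1$, let radiation of density $a^{-4}$ be accompanied by a fluid with equation of state $w$ and density $a_1^{n-4}a^{-n}$. At $a_1$ let the fluid decay, so that $\rho=r=2a^{-4}$ afterwards. Conditions (\ref{A}) and (\ref{B}) hold, and $\rho\leq a^{-4}+a_1^{n-4}a^{-n}$ at all times. In the limit $a_e\to0$, convexity of $x^{-1/2}$ gives
\be
\chi_e\geq K-\frac{a_1^{n-4}}{2}\int_0^\infty\frac{a^{4-n}\,da}{(1+a^4)^{3/2}},
\ee
and the integral converges. For large $a_1$ we have $a_1\chi(a_1)\to1$, so (\ref{parts}) yields
\be
\frac S{S_0}\geq K^3-O(a_1^{n-4})+\frac{2^{3/4}-1+o(1)}{a_1^3}.
\ee
Since $4-n>3$, this exceeds $K^3$ for large $a_1$, and it still does for small positive $a_e$. Hence (\ref{main}) holds for all flat and closed histories obeying (\ref{A}) and (\ref{B}) if and only if $w\geq-2/3$.

The growth of $M$ as $w\to-1$ is also real. Take $k=0$, $\rho=a^{-4n}$ and $r=f\rho$ with $f=3n/(4-n)$, and let the remainder have equation of state $w$. This solves (\ref{frw}), and $\sigma\propto a^{3-3n}$ does not decrease. Using $R\geq1/H$ and $dt=-d\rho/(4nH\rho)$ in (\ref{S}), we find for $\rho_e\to\infty$
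\be
\frac S{S_0}\geq\frac{3M}4\int_0^\infty\frac{\rho^{-1/4}d\rho}{(1+\rho)^{3/2}}=\frac{3\pi}{4K}\,M .
\ee
So for every $w$ the bound (\ref{T1}) is optimal within the factor $4K^4/3\pi\simeq5.02$. The largest observable entropy is of order $(1+w)^{-1/4}S_\Lambda^{3/4}$. Even in flat space, then, a slowly decaying dark energy can exceed the estimate of Refs. \cite{FLP,Piao,BH} by a large factor.

To test (\ref{T2}) we use the open radiation universe of Ref. \cite{BFL}, for which $\sigma=q^{-3/2}$ and $V=\frac34(\sinh2\chi-2\chi)$. Let $q\to\infty$ with $\sqrt q\,b_e=\sinh\eta$ held fixed. Then $\chi_e=\ln4q-\eta+o(1)$, and
\be
S/S_0=[6+o(1)]\sqrt q\,e^{-2\eta}.
\ee
As $\eta\to0$ this is half of the first bound in (\ref{T2}), taken with $M=1$. For $e^{2\eta}=3$ it is $(2/\sqrt3)\rho_e^{1/4}$, which is within a factor $2.6$ of the second. With $M=1$ and $\rho_e$ restored to ordinary units, the second bound reads
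\be
S\leq\left(\frac{512}{135}\,g\,G^2\rho_e\right)^{1/4}S_\Lambda .
\ee
Thus for $w\geq-2/3$ and fixed $g$, a Planckian initial density is necessary for $S\sim S_\Lambda$, whatever the curvature and whatever entropy is produced later.

Isotropy cannot be dropped from (\ref{main}). Consider the Bianchi I universe with flat spatial metric $a^2[e^{4\beta}dx_1^2+e^{-2\beta}(dx_2^2+dx_3^2)]$, radiation $r=a^{-4}$, and $\dot\beta=a^{-3}$, so that $H^2=1+a^{-4}+a^{-6}$. The visible part of the initial slice is convex. It contains a segment of half length $\chi_1=\int e^{-2\beta}dt/a$ and a transverse disk of radius $\chi_2=\int e^{\beta}dt/a$, so its volume is at least $2\pi\chi_1\chi_2^2/3$. At small $a$ we have $dt\simeq a^2da$ and $\beta=\ln a+O(1)$. As $a_e\to0$, therefore, $\chi_2$ tends to a positive constant while $\chi_1$ grows like $\ln(1/a_e)$. This is the familiar loss of the particle horizon along one Kasner axis \cite{Misner}. It makes $S/S_0$ grow at least like $\ln\rho_e$.

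For our universe, $H_0\simeq67.4\ {\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_\Lambda\simeq0.685$ \cite{Planck} give $S_\Lambda\simeq3.3\times10^{122}$. With $K^3\simeq6.374$, the bound (\ref{main}) becomes $2.32\,g^{1/4}S_\Lambda^{3/4}\simeq1.8\times10^{92}g^{1/4}$. If the comoving entropy of photons never decreases, the bound applies to them alone with $g=2$, and gives about $2.1\times10^{92}$. This includes the microwave background, starlight, dust emission, and any photons from future decays. For comparison, the microwave background inside the present particle horizon carries about $5\times10^{89}$ \cite{EL}.

To conclude, the estimate $S\lesssim S_\Lambda^{3/4}$ can be replaced by the sharp inequality (\ref{main}). It holds in flat and closed universes that expand toward de Sitter space, for arbitrary entropy production, precisely when the sources are restricted to $w\geq-2/3$. Softer sources raise the maximum by a factor of order $(1+w)^{-1/4}$, and negative curvature by a factor of order at most $\sqrt{1+q}$. In those two cases we have found the scaling but not the best constants. The results assume an FRW geometry and a local entropy density, and they do not count the horizon entropy of black holes. The Bianchi example shows that an extension to general spacetimes must control the shear as well as the curvature.

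\end{document}
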